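\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Stable laws for multidimensional stochastic recursions:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_n=M_nR_{n-1}+Q_n$ be a recursion in $\R^d$ with i.i.d.\ coefficients,
invertible matrices and tail index $\kappa\in(0,2)$. We give a short proof of
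the theorem of Damek, Mentemeier, Mirek and Zienkiewicz that
$R_1+\dots+R_n$, centered and normalized, has a $\kappa$-stable limit. The
proof rests on a scalar recursion for the characteristic function of the sum,
and its main estimate is the Cauchy--Schwarz inequality. No symmetry is
assumed when $\kappa=1$. We also determine the subspace spanned by the limit
law. It is never trivial, but it can be proper, so the nondegeneracy clause
of the original theorem needs a correction.
\end{abstract}

\section{Introduction}

Consider independent copies $(M_n,Q_n)$, $n\ge1$, of a pair $(M,Q)$ formed by
a random $d\times d$ matrix and a random vector in $\R^d$, and put
$\Pi_n=M_1\cdots M_n$. We assume
\begin{align}
&\E\log^+\|M\|<\infty,\tag{A1}\label{A1}\\
&\E\log^+|Q|<\infty,\tag{A2}\label{A2}
\end{align}
and that the Liapunov exponent $\beta=\lim n^{-1}\log\|\Pi_n\|$ is negative.
The random difference equation
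\begin{equation}\label{RDE}
R_n=M_nR_{n-1}+Q_n,\qquad n\ge1,
\end{equation}
then has exactly one stationary law, that of $\sum_{n\ge1}\Pi_{n-1}Q_n$. We
write $R$ for a vector with this law, independent of all coefficients, so that
$R\stackrel d=MR+Q$.

Since Kesten \cite{K} it has been known that $R$ typically has power tails,
of some index $\kappa$. If $\kappa<2$, one expects a stable limit for
$S_n=R_1+\dots+R_n$. This was proved by Guivarc'h and Le Page \cite{GL08} for
$d=1$ and by Buraczewski, Damek and Guivarc'h \cite{BDG} for similarities.
For general invertible matrices it is due to Damek, Mentemeier, Mirek and
Zienkiewicz \cite{DMMZ} and, under different hypotheses, to Gao, Guivarc'h and
Le Page \cite{GGL}. These proofs establish a spectral gap, perturb the
transition operator and expand the leading eigenvalue. A second approach uses
point processes \cite{DH,GL16}. A third works with characteristic functions of
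block sums \cite{J,BJMW,MW,MMW}. The last two require joint regular variation
of the process, together with mixing and anti-clustering conditions or a drift
condition.

The present article proves the theorem of \cite{DMMZ} without any of these
tools. Let $\varphi_n=\E e^{it\ip v{S_n}}$ for the stationary chain. By
stationarity and linearity, $\varphi_{n+1}-\varphi_n$ can be written exactly in
terms of the characteristic function of the single vector $R$. From this
identity we read off that
\[
\varphi_{n+1}-\varphi_n=t^\kappa\bigl(C_\kappa(v)\varphi_n+o(1)\bigr),
\]
and the limit theorem reduces to $(1+C/n)^n\to e^C$. Nondegeneracy, for which
\cite{DMMZ,GGL} apply Kesten's theorem a second time, is decided here by a
uniform integrability argument.

Several ingredients have predecessors. The closest is the use of the
differences $\varphi_{n+1}-\varphi_n$ inside blocks by Bartkiewicz,
Jakubowski, Mikosch and Wintenberger \cite{BJMW}, following Jakubowski
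\cite{J}. We use them over the whole time range, which makes blocks
unnecessary. Solving an approximate linear equation for a characteristic
function is in the spirit of Tikhomirov \cite{T}, and our decoupling step is an
instance of R\'enyi mixing \cite{Re}. The transposed series $w$ below appears
in \cite{DMMZ,GGL}. The expression of the exponent as an expected increment is
a form of the cluster index of \cite{MW}; see also \cite[Section~6]{DMMZ}.

Section~\ref{sec:prior} contains the two results that we quote, and
Section~\ref{sec:results} the theorems. Section~\ref{sec:tail} concerns the law
of $R$. Convergence is proved in Section~\ref{sec:conv}, and nondegeneracy is
treated in Section~\ref{sec:nondeg}.

\section{Prior results}\label{sec:prior}

All vectors are columns. Let $V=\R^d\setminus\{0\}$, let $S$ be the unit sphere,
and put $x^\sim=x/|x|$. The letter $c$ denotes finite positive constants, which
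may change from line to line.

The first result is Kesten's theorem, in the version of Alsmeyer and
Mentemeier. It fixes the hypotheses and defines $\kappa$. It concerns only the
one-dimensional marginals of $R$, and it is also the starting point of
\cite{DMMZ}.

\begin{theorem}[{\cite[Theorem 1.1]{AM}}]\label{thm:kesten}
Assume \eqref{A1}, \eqref{A2}, $\beta<0$ and the following.
\begin{itemize}
\item[\rm(A3)] $M$ is almost surely invertible.
\item[\rm(A4)] For each $v\in S$ and each nonempty open $U\subset S$ there is
$n\ge1$ with $\Prob((\Pi_n^\top v)^\sim\in U)>0$.
\item[\rm(A5)] For some $n_0$, the law of $\Pi_{n_0}$ dominates a positive
multiple of Lebesgue measure on an open ball in $GL(d,\R)$.
\item[\rm(A6)] $\Prob(Mr+Q=r)<1$ for all $r\in\R^d$.
\item[\rm(A7)] For some $\kappa_0>0$ one has
$\E\inf_{v\in S}|M^\top v|^{\kappa_0}\ge1$,
$\E\|M\|^{\kappa_0}\log^+\|M\|<\infty$ and $0<\E|Q|^{\kappa_0}<\infty$.
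\end{itemize}
Then exactly one $\kappa\in(0,\kappa_0]$ satisfies
$\lim_n(\E\|\Pi_n\|^\kappa)^{1/n}=1$, and there is a continuous function
$K:S\to(0,\infty)$ such that
\begin{equation}\label{tail}
\lim_{u\to\infty}u^\kappa\,\Prob(\ip yR>u)=K(y),\qquad y\in S.
\end{equation}
\end{theorem}

We extend $K$ by $K(sy)=s^\kappa K(y)$, $s\ge0$. Then \eqref{tail} holds for all
$y\in\R^d$, and
\begin{equation}\label{bounds}
c^{-1}|y|^\kappa\le K(y)\le c|y|^\kappa,\qquad
\Prob(|R|>u)\le cu^{-\kappa}\quad(u>0).
\end{equation}

The second result is classical. We need it only to rewrite our limit in the
notation of \cite{DMMZ}. A \emph{L\'evy exponent} with triplet $(b,A,\Lambda)$
is a function
\[
\psi(y)=i\ip yb-\tfrac12\ip y{Ay}
+\int_V\Bigl(e^{i\ip yx}-1-\frac{i\ip yx}{1+|x|^2}\Bigr)\Lambda(dx),
\]
where $b\in\R^d$, the matrix $A$ is symmetric and nonnegative definite, and
$\Lambda$ is a measure on $V$ that integrates $\min(1,|x|^2)$.

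\begin{theorem}[{\cite[Theorems 8.1 and 8.7]{Sato}}, with L\'evy's continuity
theorem]\label{thm:LK}
A L\'evy exponent determines its triplet. If L\'evy exponents with triplets
$(b_n,A_n,\Lambda_n)$ converge pointwise to a continuous function, then the
limit is a L\'evy exponent, and its triplet $(b,A,\Lambda)$ satisfies $b_n\to b$
and $\Lambda_n\to\Lambda$ vaguely on $V$.
\end{theorem}

\section{Statement of results}\label{sec:results}

From now on the hypotheses of Theorem~\ref{thm:kesten} hold and $\kappa<2$. Let
$S_n^x=R_1+\dots+R_n$ for the recursion started at $R_0=x$. For $v,x,y\in\R^d$
put
\begin{gather*}
w=w(v)=\sum_{k\ge1}M_1^\top\cdots M_k^\top v,\qquad
h_v(x)=\E e^{i\ip wx}=\E e^{i\ip v{\sum_{k\ge1}M_k\cdots M_1x}},\\
N(y)=\kappa K(y)\int_\R\frac{1-\cos u}{|u|^{1+\kappa}}\,du,\qquad
\xi(t)=\E\frac{tR}{1+|tR|^2}.
\end{gather*}
The centering vector and the compensator are
\[
m_\kappa=\begin{cases}0,&\kappa<1,\\(I-\E M)^{-1}\E Q,&\kappa=1,\\
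\E R,&\kappa>1,\end{cases}
\qquad
\chi_\kappa(x)=\begin{cases}0,&\kappa<1,\\x/(1+|x|^2),&\kappa=1,\\
x,&\kappa>1.\end{cases}
\]
Lemma~\ref{lem:K} will show that $w$ and $m_1$ are well defined.

\begin{theorem}\label{thm:main}
As $t\downarrow0$, the measures $t^{-\kappa}\Prob(tR\in\cdot)$ converge vaguely
on $V$ to a symmetric measure $\Lambda_\kappa$. For every $x\in\R^d$, the
vectors $n^{-1/\kappa}(S_n^x-nm_\kappa)$ converge in law to the symmetric
$\kappa$-stable law with characteristic function $\exp C_\kappa(v)$, where
\begin{align}
C_\kappa(v)&=\E\bigl[N(w)-N(v+w)\bigr]\label{C1}\\
&=\int_V\Bigl(\bigl(e^{i\ip vx}-1\bigr)h_v(x)-i\ip v{\chi_\kappa(x)}\Bigr)
\Lambda_\kappa(dx).\label{C2}
\end{align}
In particular $C_\kappa(sv)=s^\kappa C_\kappa(v)$ for $s\ge0$. If $\kappa=1$,
then $n\xi(n^{-1})\to m_1$, so that $n^{-1}S_n^x-n\xi(n^{-1})$ has the same
limit.
\end{theorem}

\begin{theorem}\label{thm:nondeg}
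Let
\[
D=\{v\in\R^d:\text{ there is }z\in\R^d\text{ with }z-M^\top z=v\text{ a.s.}\}.
\]
Then $D$ is a proper linear subspace, $C_\kappa=0$ on $D$, and $C_\kappa<0$ off
$D$. Thus the support of the limit law spans $D^\perp\ne\{0\}$. It spans $\R^d$
if and only if
\begin{equation}\tag{ND}\label{ND}
\text{there is no $z\ne0$ for which $M^\top z$ is almost surely constant.}
\end{equation}
Condition \eqref{ND} holds whenever {\rm(A5)} holds with $n_0=1$.
\end{theorem}

\begin{remark}\label{rem:compare}
Theorem~\ref{thm:main} contains all the convergence statements of
\cite[Theorem~3.3]{DMMZ} (we cite the arXiv version), without the symmetry of
$Q$ assumed there for $\kappa=1$. That theorem also asserts full nondegeneracy
under (A4*), which is (A4) for $M^\top$. Two descriptions of this property are
treated as equivalent in \cite{DMMZ}:
\begin{itemize}
\item[(a)] the set $\{v\in S:\Re C_\kappa(v)<0\}$ lies in no proper subspace;
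\item[(b)] the support of the limit law lies in no proper subspace.
\end{itemize}
They are not equivalent. By Theorem~\ref{thm:nondeg}, (a) always holds, and (b)
holds exactly under \eqref{ND}; neither needs (A4*). Under the hypotheses of
\cite{DMMZ} alone, (b) is false, as Example~\ref{ex} shows. The argument in
\cite[Section~6]{DMMZ} applies Theorem~\ref{thm:kesten} to the pair
$(M^\top,v)$, and this pair violates (A6) precisely when $v\in D$.
\end{remark}

\section{On the stationary law}\label{sec:tail}

Call $f:\R^d\to\R$ \emph{homogeneous} if $f(sy)=s^\kappa f(y)$ for $s\ge0$, and
\emph{harmonic} if $\E f(M^\top y)=f(y)$ for all $y$. The next lemma collects
known facts (compare \cite{AM,GGL}), which follow quickly from \eqref{tail}.

\begin{lemma}\label{lem:K}
\begin{itemize}
\item[\rm(i)] $K$, and hence $N$, is harmonic.
\item[\rm(ii)] $K$ is even, and every odd, continuous, homogeneous, harmonic
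function vanishes. If $\kappa=1$, then $I-\E M$ is invertible.
\item[\rm(iii)] There is $\theta\in(0,1)$ such that
$\E\bigl(\sum_{k>l}\|M_k\cdots M_1\|\bigr)^{\kappa/2}\le c\theta^l$ for all
$l\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $R\stackrel d=MR+Q$ and $\Prob(|Q|>u)=o(u^{-\kappa})$. Hence
$u^\kappa\Prob(\ip{M^\top y}R>u)\to K(y)$. Conditionally on $M$, the same
expression tends to $K(M^\top y)$ and is bounded by $c|M^\top y|^\kappa$.
Dominated convergence gives the claim.

(ii) Let $f$ be continuous, homogeneous and harmonic, and let $\lambda$ be the
maximum of $f/K$ on $S$, attained at $y_0$. Then $g=\lambda K-f\ge0$ and
$\E g(\Pi_n^\top y_0)=g(y_0)=0$ for all $n$. By (A4), the open set
$\{y\in S:g(y)>0\}$ is empty. So $f=\lambda K$. If $f$ is odd, this forces
$f=0$, because $K>0$ on $S$. Apply this to $f(y)=K(y)-K(-y)$ and, when
$\kappa=1$ and $(\E M)x=x$, to $f(y)=\ip yx$.

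(iii) By (i) and \eqref{bounds},
$\E|\Pi_n^\top y|^\kappa\le c\,\E K(\Pi_n^\top y)=cK(y)$. So
$\|\Pi_n\|^{\kappa/2}$ is bounded in $L^2$. It tends to $0$ a.s.\ since
$\beta<0$, and therefore $\E\|\Pi_n\|^{\kappa/2}\to0$. This sequence is
submultiplicative, so it decays geometrically. Finally,
$M_k\cdots M_1\stackrel d=\Pi_k$ and $u\mapsto u^{\kappa/2}$ is subadditive.
\end{proof}

We come to the main estimate. By \eqref{bounds} and $\kappa<2$,
\begin{equation}\label{trunc}
\E\min(1,s^2|R|^2)=\int_0^1\Prob(s|R|>\sqrt r)\,dr\le cs^\kappa,\qquad s\ge0.
\end{equation}
Thus $\E|e^{i\ip yR}-1|^2\le c|y|^\kappa$, and the Cauchy--Schwarz inequality
gives
\begin{equation}\label{CS}
\E\bigl|(e^{i\ip yR}-1)(e^{i\ip zR}-1)\bigr|\le c\,|y|^{\kappa/2}|z|^{\kappa/2},
\qquad y,z\in\R^d.
\end{equation}

By \emph{centering} we mean replacing $R_n$, $R$ and $Q_n$ by $R_n-m_\kappa$,
$R-m_\kappa$ and $Q_n+M_nm_\kappa-m_\kappa$. This preserves \eqref{RDE}, the
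relation \eqref{tail} with the same $K$, and hence \eqref{bounds},
\eqref{trunc} and \eqref{CS}. After centering, $\E R=0$ if $\kappa>1$ and
$\E Q=0$ if $\kappa=1$.

\begin{proposition}\label{prop:cf}
For each $y\in\R^d$, as $t\downarrow0$,
\[
\E e^{it\ip y{R-m_\kappa}}=1-t^\kappa N(y)+o(t^\kappa).
\]
\end{proposition}

\begin{proof}
Center the recursion. Let $f$ be continuous on $\R$ with
$|f(u)|\le c\min(|u|^p,|u|^q)$, where $0\le p<\kappa<q$. Then
\begin{equation}\label{onedim}
t^{-\kappa}\,\E f(t\ip yR)\longrightarrow
\kappa K(y)\int_\R f(u)\,|u|^{-1-\kappa}\,du .
\end{equation}
Indeed, for $f$ with compact support in $\R\setminus\{0\}$ this follows from
\eqref{tail} and $K(-y)=K(y)$. In general, \eqref{bounds} bounds the
contribution of $2^j<|u|\le2^{j+1}$ by
$c\min(2^{j(p-\kappa)},2^{j(q-\kappa)})$, uniformly in $t$, and these bounds
are summable over $j\in\mathbb Z$.

The choice $f(u)=1-\cos u$ gives the real part of the assertion. It remains to
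show that
\[
G_t(y):=t^{-\kappa}\,\E\sin\ip{ty}R\longrightarrow0 .
\]
The limit in \eqref{onedim} vanishes for odd $f$. So we may take $f(u)=\sin u$
if $\kappa<1$, and $f(u)=\sin u-u$ if $\kappa>1$.

Now let $\kappa=1$. (If $R$ is symmetric, as in the argument of \cite{DMMZ},
then $G_t=0$ and the rest of this proof is not needed.) Put
$a_t=\E[R\,\mathbf 1_{\{t|R|\le1\}}]$. For $y\ne0$, \eqref{trunc} gives
$|G_t(y)-\ip y{a_{t|y|}}|\le c|y|$. By \eqref{bounds},
$\E[|R|\mathbf 1_{\{u<|R|\le2u\}}]\le c$ for all $u>0$, so
$|a_{t|y|}-a_t|\le c(1+|\log|y||)$. This proves the first of the inequalities
\begin{align}
|G_t(y)-\ip y{a_t}|&\le c|y|\bigl(1+|\log|y||\bigr),\label{G1}\\
|G_t(y+z)-G_t(y)-G_t(z)|&\le c\sqrt{|y||z|},\label{G2}
\end{align}
and the second follows from \eqref{CS} by taking imaginary parts. Moreover, for
$s\ge0$,
\begin{equation}\label{G3}
G_t(sy)-sG_t(y)\to0,\qquad G_t(y)-\E G_t(M^\top y)\to0 .
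\end{equation}
The first limit is \eqref{onedim} with $f(u)=\sin su-s\sin u$. The second
difference equals $t^{-1}\E[\sin\ip{ty}{MR+Q}-\sin\ip{ty}{MR}]$, which tends to
$\E\ip yQ=0$ by dominated convergence.

By \eqref{G1} and \eqref{G2}, the functions $G_t/(1+|a_t|)$ are bounded by
$c|y|(1+|\log|y||)$ and are equicontinuous on compact sets. Any locally uniform
limit of them along a sequence $t\downarrow0$ is odd and continuous. It is
homogeneous and harmonic by \eqref{G3}; here dominated convergence applies
because $\E\|M\|\log^+\|M\|<\infty$. By Lemma~\ref{lem:K}(ii) it is zero. The
Arzel\`a--Ascoli theorem now gives $G_t(y)=o(1+|a_t|)$ for every $y$. Applying
\eqref{G1} to the basis vectors, we get $|a_t|\le c+o(1+|a_t|)$. Hence $a_t$
stays bounded and $G_t(y)\to0$.
\end{proof}

The tail measure comes as a by-product. For $\kappa\ne1$ its existence is also
a consequence of \cite{BDM}.

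\begin{corollary}\label{cor:Lambda}
The vague limit $\Lambda_\kappa$ exists, is symmetric, and satisfies
\begin{equation}\label{NLambda}
\Lambda_\kappa(|x|>u)\le cu^{-\kappa},\qquad
N(y)=\int_V(1-\cos\ip yx)\,\Lambda_\kappa(dx).
\end{equation}
Moreover, $\xi(t)=tm_\kappa+o(t^\kappa)$.
\end{corollary}

\begin{proof}
The function $t^{-\kappa}(\E e^{it\ip yR}-1-it\ip y{m_\kappa})$ is the L\'evy
exponent with triplet
\[
\bigl(t^{-\kappa}(\xi(t)-tm_\kappa),\ 0,\ t^{-\kappa}\Prob(tR\in\cdot)|_V\bigr).
\]
It tends to $-N(y)$ by Proposition~\ref{prop:cf}. So Theorem~\ref{thm:LK}
applies, and $-N$ has a triplet $(b,A,\Lambda_\kappa)$. Since $N$ is even,
uniqueness gives $b=0$ and the symmetry of $\Lambda_\kappa$. Since
$\frac12\ip y{Ay}\le N(y)\le c|y|^\kappa$, we have $A=0$. The tail bound is
inherited from \eqref{bounds}.
\end{proof}

\section{Convergence to stable laws}\label{sec:conv}

Center the recursion, start it from $R_0=R$, and write $S_n=R_1+\dots+R_n$,
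$S_0=0$. Fix $v\in\R^d$; constants may now depend on $v$. Put
\[
e_t(x)=e^{it\ip vx},\qquad\varphi_n(t)=\E e_t(S_n),\qquad
w_n=\sum_{k=1}^nM_1^\top\cdots M_k^\top v,\qquad w_\infty=w,
\]
and define
\[
F_t(y)=t^{-\kappa}\,\E\bigl[(e_t(R)-1)e^{it\ip yR}\bigr]\quad(t>0),\qquad
F_0(y)=N(y)-N(v+y).
\]
By Proposition~\ref{prop:cf}, $F_t\to F_0$ pointwise as $t\downarrow0$. By
\eqref{CS}, with $c$ independent of $v$,
\begin{equation}\label{holder}
|F_t(y)-F_t(z)|\le c\,|v|^{\kappa/2}|y-z|^{\kappa/2}
\end{equation}
for $t>0$, and hence also for $t=0$. Together with Lemma~\ref{lem:K}(iii), this
gives
\begin{equation}\label{geom}
\E|F_t(w_n)-F_t(w_l)|\le c\theta^l,\qquad 0\le l\le n\le\infty,\quad t\ge0 .
\end{equation}
Taking $l=0$, we see that $C:=\E F_0(w)$ is finite. This is the number
$C_\kappa(v)$ of \eqref{C1}.

\begin{lemma}\label{lem:rec}
Define $\delta_n(t)$ by
$\varphi_{n+1}(t)-\varphi_n(t)=t^\kappa\bigl(C\varphi_n(t)+\delta_n(t)\bigr)$.
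Then, with $c$ independent of $l$,
\[
\limsup_{t\downarrow0}\ \sup_{n\ge l}|\delta_n(t)|\le c\theta^l,\qquad l\ge0 .
\]
\end{lemma}

\begin{proof}
For $n\ge l$, let
\[
S_{l,n}=\sum_{k=l+1}^n\bigl(R_k-M_k\cdots M_{l+1}R_l\bigr)
\]
be the sum obtained by restarting the recursion from $0$ at time $l$. It is a
function of $(M_k,Q_k)_{k>l}$, so it is independent of $w_l$. By
Lemma~\ref{lem:K}(iii),
\begin{equation}\label{couple}
\sup_{n\ge l}|S_n-S_{l,n}|\le
B_l:=|S_l|+|R_l|\sum_{k>l}\|M_k\cdots M_{l+1}\|<\infty\quad\text{a.s.}
\end{equation}

By stationarity, $S_{n+1}\stackrel d=R_0+S_n$. Also
$\ip v{S_n}=\ip{w_n}{R_0}+\ip v{S_{0,n}}$, and $R_0$ is independent of
$(w_n,S_{0,n})$. Integrating out $R_0$, we obtain the exact identity
\begin{equation}\label{identity}
\varphi_{n+1}(t)-\varphi_n(t)=\E\bigl[(e_t(R_0)-1)e_t(S_n)\bigr]
=t^\kappa\,\E\bigl[F_t(w_n)e_t(S_{0,n})\bigr].
\end{equation}
In the last expectation, replace $F_t(w_n)$ by $F_0(w_l)$ and $S_{0,n}$ by
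$S_{l,n}$. By independence, the result is $\E F_0(w_l)\cdot\E e_t(S_{l,n})$. In
this product, replace the first factor by $C$ and then the second by
$\varphi_n(t)$. By \eqref{geom} and \eqref{couple}, the total error satisfies
\begin{align*}
|\delta_n(t)|\le c\theta^l&+\E|F_t(w_l)-F_0(w_l)|\\
&+\E\bigl[|F_0(w_l)|\min\bigl(2,t|v|(B_0+B_l)\bigr)\bigr]
+|C|\,\E\min(2,t|v|B_l).
\end{align*}
The three expectations do not depend on $n$. They tend to $0$ as
$t\downarrow0$ by dominated convergence, because \eqref{holder} gives
$|F_t(w_l)|\le c(1+|w_l|^{\kappa/2})$ for small $t\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t=n^{-1/\kappa}$. Then $\varphi_0=1$ and
$\varphi_{k+1}=(1+C/n)\varphi_k+\delta_k/n$. Hence, for every $l$,
\[
\Bigl|\varphi_n(t)-\Bigl(1+\frac Cn\Bigr)^n\Bigr|
\le\frac{e^{|C|}}n\sum_{k<n}|\delta_k(t)|
\le e^{|C|}\Bigl(\frac ln\sup_{k\ge0}|\delta_k(t)|
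+\sup_{k\ge l}|\delta_k(t)|\Bigr).
\]
Let $n\to\infty$ and then $l\to\infty$. Lemma~\ref{lem:rec} gives
$\varphi_n(n^{-1/\kappa})\to\exp C_\kappa(v)$.

Since $w$ is linear in $v$, the function $C_\kappa$ of \eqref{C1} is real, even
and homogeneous. By \eqref{holder} and Lemma~\ref{lem:K}(iii) it is bounded on
$S$, so it is continuous at $0$. By L\'evy's continuity theorem,
$n^{-1/\kappa}S_n$ converges to the symmetric stable law with characteristic
function $\exp C_\kappa$. The starting point does not matter, because
\[
\sup_n|S_n-S_n^x|\le|R_0-x|\sum_{k\ge1}\|M_k\cdots M_1\|<\infty\quad\text{a.s.}
\]
Undoing the centering gives the asserted convergence.

The statements on $\Lambda_\kappa$ and $\xi$ are in Corollary~\ref{cor:Lambda},
so only \eqref{C2} remains. Its integrand equals
\[
\bigl(e^{i\ip vx}-1-i\ip v{\chi_\kappa(x)}\bigr)
+\E\bigl[(e^{i\ip vx}-1)(e^{i\ip wx}-1)\bigr].
\]
The first term is $\Lambda_\kappa$-integrable by the tail bound in
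\eqref{NLambda}. Fubini's theorem applies to the second: by \eqref{NLambda} and
Cauchy--Schwarz, the double integral of the modulus is at most
$2\E\sqrt{N(v)N(w)}<\infty$. The imaginary parts are odd in $x$ and integrate to
zero. By \eqref{NLambda}, the real parts integrate to $-N(v)$ and to
$\E[N(v)+N(w)-N(v+w)]$. Their sum is \eqref{C1}.
\end{proof}

\section{When the limit law is nondegenerate}\label{sec:nondeg}

We first identify $-C_\kappa(v)$ as the growth rate of $\E N(w_n)$; compare
\cite{BJMW,BDZ}. If this rate vanishes, we resample the tail of the series $w$.
This step is related to the symmetrization used in \cite{Go} to prove
positivity of tail constants.

\begin{lemma}\label{lem:zero}
We have $C_\kappa(v)\le0$. If $C_\kappa(v)=0$, then $w$ is almost surely
constant.
\end{lemma}

\begin{proof}
We have $w_{n+1}\stackrel d=M^\top(v+w_n)$, with $M$ independent of $w_n$. Since
$N$ is harmonic,
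\[
\E N(w_{n+1})=\E N(v+w_n)=\E N(w_n)-\E F_0(w_n),
\]
where all terms are finite because $\E\|M\|^\kappa<\infty$. By \eqref{geom},
$\E F_0(w_n)=C_\kappa(v)+O(\theta^n)$. Summing, we get
\[
0\le\E N(w_n)=-nC_\kappa(v)+O(1),
\]
so $C_\kappa(v)\le0$. If $C_\kappa(v)=0$, Fatou's lemma and \eqref{bounds} give
$\E|w|^\kappa<\infty$.

Put $A_n=M_1^\top\cdots M_n^\top$. Then $w=w_n+A_nw^{(n)}$, where $w^{(n)}$ is a
copy of $w$ that depends only on $(M_k)_{k>n}$. Let $w'$ be a further copy,
independent of everything else, and put $\tilde w_n=w_n+A_nw'$. Then
$\tilde w_n\stackrel d=w$, and $\tilde w_n\to w$ a.s.\ since $A_n\to0$. The
variables $N(w-\tilde w_n)\le c(|w|^\kappa+|\tilde w_n|^\kappa)$ are uniformly
integrable, so their expectations tend to $0$. On the other hand, harmonicity
gives
\[
\E N(w-\tilde w_n)=\E N\bigl(A_n(w^{(n)}-w')\bigr)=\E N(w-w')
\]
for all $n$. Hence $w$ equals its independent copy $w'$ a.s., and so it is
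constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nondeg}]
Let $C_\kappa(v)=0$. By Lemma~\ref{lem:zero}, $w=r$ a.s.\ for some $r\in\R^d$.
From $w=M_1^\top(v+w^{(1)})$ we see that $z=v+r$ satisfies $z-M^\top z=v$ a.s.
So $v\in D$. Conversely, let $z-M^\top z=v$ a.s. Then $A_kv=A_kz-A_{k+1}z$, and
the series telescopes to $w=M_1^\top z=z-v$. Therefore
$C_\kappa(v)=\E N(M^\top z)-N(z)=0$. If $Y$ has the limit law, it follows that
$\ip vY=0$ a.s.\ exactly when $v\in D$. So the support of $Y$ spans $D^\perp$.

Let $L$ be the subspace of those $z$ for which $M^\top z$ is a.s.\ constant. The
linear map $z\mapsto z-M^\top z$ sends $L$ onto $D$. It is injective, because
$M^\top z=z$ a.s.\ implies $z=A_nz\to0$. Hence $\dim D=\dim L$, and $D=\{0\}$ is
equivalent to \eqref{ND}. By (A5), $M$ is not a.s.\ constant, so $\dim L<d$.
Finally, if $L\ne\{0\}$, the law of $M$ is carried by a proper affine subspace
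of the space of matrices. This rules out (A5) with $n_0=1$.
\end{proof}

We close by showing that \eqref{ND} does not follow from the hypotheses of
\cite{DMMZ}.

\begin{example}\label{ex}
Let $d=2$, let $a$, $b$ and the two coordinates of $Q$ be independent standard
normal variables, and put
\[
M=\begin{pmatrix}a/5&b/2\\2&0\end{pmatrix},\qquad\text{so that}\qquad
\Pi_2=\begin{pmatrix}a_1a_2/25+b_1&a_1b_2/10\\2a_2/5&b_2\end{pmatrix}.
\]
Conditions (A1)--(A3) and (A6) are clear, and $\|M\|$ and $|Q|$ have all
moments. The map $(a_1,b_1,a_2,b_2)\mapsto\Pi_2$ is a diffeomorphism from
$\{b_2\ne0\}$ onto the set of matrices with nonzero lower right entry. So
$\Pi_2$ has a continuous positive density on this dense open set, which gives
(A4), (A4*) and (A5). For $(a,b)$ near $(0,4)$, the least singular value of $M$
exceeds $3/2$. Hence (A7) holds for large $\kappa_0$.

The first coordinate $u_n$ of $M_n\cdots M_1x$ satisfies
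$u_n=a_nu_{n-1}/5+b_nu_{n-2}$ for $n\ge2$. Therefore
\[
\E|u_n|\le\sqrt{2/\pi}\,\bigl(\tfrac15\E|u_{n-1}|+\E|u_{n-2}|\bigr),\qquad
\E u_n^2=\tfrac1{25}\E u_{n-1}^2+\E u_{n-2}^2 .
\]
Since $\frac65\sqrt{2/\pi}<1<\frac{26}{25}$, the sequence $\E\|\Pi_n\|$ decays
exponentially and $\E\|\Pi_n\|^2$ grows exponentially. Thus $\beta<0$ and
$1<\kappa<2$. Also $m_\kappa=0$, as $R$ is symmetric.

All hypotheses of \cite[Theorem~3.3]{DMMZ}, including (A4*), are therefore
satisfied. But the coordinates of the chain obey
$R_k^{(2)}=2R_{k-1}^{(1)}+Q_k^{(2)}$. For $v=(-2,1)^\top$ this gives
\[
\ip v{S_n^x}=2x^{(1)}-2R_n^{(1)}+\sum_{k=1}^nQ_k^{(2)},
\]
which is of order $\sqrt n=o(n^{1/\kappa})$ in probability. The limit law is
carried by the line $v^\perp$.
\end{example}

\end{document}
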